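\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{bm}

\begin{document}

\title{Feshbach molecules of fermionic $^{161}$Dy and $^{40}$K in a static trap without light}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show theoretically that Feshbach molecules can be confined in three dimensions by a static magnetic field and gravity alone, even if they are high-field seekers. The trap has no light-induced losses and no micromotion, and it expels unbound atoms. For any state with a magnetic moment $\mu(B)>0$ we derive a sharp criterion: a harmonic trap at the field strength $B$ exists if and only if the derivative of $\mu\sqrt{B}$ is negative. Where the criterion fails, as for the DyK molecules studied near 7.3\,G, attractive trap light must supply at least the whole trap depth, whatever the magnetic field geometry. We then show that the antitrapping force observed for levitated molecules reverses its sign once the decay length of the dimer is shorter than three background scattering lengths. This makes weak Dy-K resonances just below the broad 217-G resonance suitable for trapping. For representative resonance parameters we obtain trap frequencies of 10 and 40\,Hz and a depth of at least $0.64\,\mu$K, and we estimate the intrinsic one-body decay to be negligible. Our results remove the two one-body effects that limited the first experiments on trapped DyK molecules. They do not address inelastic collisions.
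\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

Weakly bound molecules formed at Feshbach resonances \cite{Koehler,Chin} connect ultracold atomic gases to molecular physics. Dimers of two different fermions are of special interest as a route to superfluids with mass imbalance. They are usually prepared in the lowest spin channel, which protects them against spontaneous dissociation but typically makes them high-field seekers. They are therefore held in optical dipole traps (ODTs), where the trap light can destroy them \cite{Chotia,Finelli}.

Soave \emph{et al.}\ \cite{Soave} prepared a pure sample of $^{161}$Dy$^{40}$K molecules near a resonance at 7.3\,G and found lifetimes of up to about 20\,ms. Two effects set this limit. The 1064-nm light caused losses proportional to its intensity and to the closed-channel fraction. Close to resonance, where this fraction is small, the magnetic levitation field produced an antitrapping force that pulled the molecules out of the ODT. Canali \emph{et al.}\ \cite{Canali} later reduced the loss coefficient by a factor of 5 at 1547\,nm and by a factor of about 400 at 2002\,nm, and observed the Pauli suppression of collisional losses. To our knowledge, these are the best results for DyK so far.

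Dispensing with the light seems to be ruled out. The strength of a static field has no maximum in free space \cite{Wing}, and no combination of static fields and gravity can trap a particle in its ground state \cite{Ketterle}. Oscillating fields offer a way around this \cite{Cornell}, at the price of micromotion. A Feshbach molecule, however, is not in its ground state. Lower molecular levels repel it and can make its energy a convex function of the field. D\"urr \emph{et al.}\ \cite{Duerr} used such a curvature to confine Rb$_2$ molecules along one direction, around a point where their magnetic moment changes sign. Shell traps for radio-frequency dressed atoms \cite{Perrin} also use the upper branch of an avoided crossing with a sign change of the moment.

In this article, we show that no sign change is needed: with the help of gravity, a molecule that seeks high fields throughout the trap can be confined in all three directions. In Sec.~\ref{Sec:Static} we derive the exact condition for such a trap, construct the field, and bound the depth. In Sec.~\ref{Sec:Reversal} we show how the antitrapping effect of Ref.~\cite{Soave} turns into trapping. In Sec.~\ref{Sec:DyK} we apply the results to DyK, and in Sec.~\ref{Sec:Lifetime} we discuss the lifetime. We conclude in Sec.~\ref{Sec:Outro}. The work is purely theoretical, and all numbers follow from the formulas given.

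\section{Static trapping of high-field seekers}\label{Sec:Static}

In this section we consider an arbitrary internal state. After introducing the basic relations in Sec.~\ref{Sub:Basic}, we obtain the trapping criterion in Sec.~\ref{Sub:Criterion} and the trap depth in Sec.~\ref{Sub:Depth}. In Sec.~\ref{Sub:Floor} we find the minimum amount of light needed when the criterion fails.

\subsection{Basic definitions and relations}\label{Sub:Basic}

Let $E(B)$ be the internal energy of a molecule of mass $m$, and let $\mu=-E'>0$ be its magnetic moment. Primes on functions of $B$ denote derivatives with respect to the field strength. If the state follows the field adiabatically, the molecule moves in the potential
\begin{equation}\label{Eq:U}
U(\bm x)=E\big(B(\bm x)\big)+mgz-U_L(\bm x),
\end{equation}
where $U_L\ge0$ is the light shift of an attractive ODT, if one is present. For a bounded region around a point $\bm x_0$, we define the depth $D$ as the minimum of $U-U(\bm x_0)$ on the boundary of the region.

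We need one property of static fields in free space. The matrix $G_{ij}=\partial_iB_j$ is symmetric and traceless, each component $B_j$ is harmonic, and $\nabla B=G\bm B/B$. Evaluating $\nabla^2(B^2)$ in two ways gives
\begin{equation}
B\,\nabla^2B=\mathrm{tr}\,G^2-|\nabla B|^2 .
\end{equation}
Let $\lambda$ be the eigenvalue of $G$ with the largest modulus. Then $|\nabla B|^2\le\lambda^2$. The other two eigenvalues add up to $-\lambda$, so that $\mathrm{tr}\,G^2\ge3\lambda^2/2$. Wherever $B\neq0$, it follows that
\begin{equation}\label{Eq:Sackett}
\nabla^2B\ge\frac{|\nabla B|^2}{2B}.
\end{equation}
This inequality is known. It expresses the subharmonicity of $\sqrt B$ \cite{Stein}, and Sackett used it to bound the curvature of levitating fields for atoms with a constant moment \cite{Sackett}.

\subsection{Trapping criterion}\label{Sub:Criterion}

Without light, $\nabla^2U=E''|\nabla B|^2-\mu\nabla^2B$. Equation~(\ref{Eq:Sackett}) thus implies
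\begin{equation}\label{Eq:Laplace}
\nabla^2U\le\Big(E''-\frac{\mu}{2B}\Big)|\nabla B|^2 .
\end{equation}
At an equilibrium point the gradient is vertical and has the levitation value $b=mg/\mu$. The three trap frequencies therefore obey
\begin{equation}\label{Eq:Sum}
\sum_i\omega_i^2\le\Omega^2\equiv\frac{mg^2}{\mu^2}\Big(E''-\frac{\mu}{2B}\Big).
\end{equation}

This bound can be reached. For a chosen central field strength $B_c$, consider
\begin{subequations}\label{Eq:Field}
\begin{align}
B_z&=B_c+bz+\tfrac12Cz^2-\tfrac14C\rho^2,\\
B_\rho&=-\tfrac12(b+Cz)\rho ,
\end{align}
\end{subequations}
with $b=mg/\mu_c$ and $\mu_c=\mu(B_c)$. This field is free of divergence and curl. To second order its strength is
\begin{equation}
B=B_c+bz+\frac C2z^2-\Big(\frac C4-\frac{b^2}{8B_c}\Big)\rho^2 .
\end{equation}
The origin is an equilibrium point, with
\begin{equation}\label{Eq:Freq}
\omega_\rho^2=\frac{\mu_c}{m}\Big(\frac C2-\frac{b^2}{4B_c}\Big),\qquad
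\omega_z^2=\frac{E''b^2-\mu_cC}{m}.
\end{equation}
These frequencies satisfy $2\omega_\rho^2+\omega_z^2=\Omega^2$ for every $C$. If $\Omega^2>0$, the curvature $C$ can be chosen to make both positive, in any desired ratio.

Since $(\mu\sqrt B)'=-\sqrt B\,[E''-\mu/(2B)]$, we arrive at our central result. \emph{A static, light-free harmonic trap for a high-field seeker, centered at the field strength $B$, exists if and only if}
\begin{equation}\label{Eq:Criterion}
\frac{d}{dB}\big(\mu\sqrt B\,\big)<0 .
\end{equation}

The mechanism is simple. A molecule that rises into a stronger field loses magnetic moment and falls back, while one that sinks gains moment and is lifted. This binds it to a surface of constant $B$. The curvature $C$ shapes that surface into a bowl, and gravity collects the molecules at its bottom. As in diamagnetic levitation \cite{Berry}, the minimum belongs to the total energy and not to the field strength.

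There is no conflict with Ref.~\cite{Ketterle}. The lowest eigenvalue of a Hamiltonian linear in $B$ is concave, so that a ground state never fulfills Eq.~(\ref{Eq:Criterion}).

\subsection{Trap depth}\label{Sub:Depth}

To go beyond the harmonic approximation, suppose that $E$ is convex in a window $B_-\le B\le B_+$ around $B_c$. In this window
\begin{equation}\label{Eq:Phi}
\Phi(B)=E(B)-E(B_c)+\mu_c(B-B_c)
\end{equation}
is nonnegative, and $U-U(0)=\Phi-\mu_c(B-B_c-bz)$.

We take $C>0$ and choose a cylinder $\rho\le\rho_0$, $|z|\le z_0$ with $B>B_+$ on its top face and $B<B_-$ on its bottom face. We require that $B_z>0$ and $(b+Cz)^2/(2CB_z)\le\epsilon<1$ inside it. Using $B\le B_z+B_\rho^2/(2B_z)$, we obtain
\begin{equation}
U-U(0)\ge\Phi(B)+\mu_cC\Big[\frac{1-\epsilon}{4}\rho^2-\frac{z^2}{2}\Big].
\end{equation}
Now consider the part of the cylinder where $B$ lies in the window. On its boundary either $B=B_\pm$ or $\rho=\rho_0$. The depth is therefore bounded from below by
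\begin{equation}\label{Eq:Depth}
D\ge\min\Big\{\Phi(B_\pm),\,\frac{1-\epsilon}{4}\mu_cC\rho_0^2\Big\}-\frac12\mu_cCz_0^2 .
\end{equation}

\subsection{Minimum light shift}\label{Sub:Floor}

Suppose instead that $\mu\sqrt B$ is nondecreasing for all field strengths in the trapping region. By Eq.~(\ref{Eq:Laplace}), the function $S=E(B)+mgz$ is then superharmonic, and the boundary contains a point where $S\le S(\bm x_0)$. At this point $U\le S\le U(\bm x_0)+U_L(\bm x_0)$. Hence
\begin{equation}\label{Eq:Floor}
D\le U_L(\bm x_0).
\end{equation}
For such a state, no shaping of the magnetic field can reduce the light shift at the trap center below the trap depth. In particular, there is no trap of any shape without light.

\section{Reversal of magnetic antitrapping}\label{Sec:Reversal}

We now show that Feshbach molecules can fulfill Eq.~(\ref{Eq:Criterion}). We use the zero-range two-channel model \cite{Petrov} underlying Ref.~\cite{Soave}, extended by a positive background scattering length $a_{\rm bg}$ that is large compared with the van der Waals length. It is known that the molecular level then bends over into the last bound state of the open channel \cite{Koehler,Marcelis}. Our interest is in the force that results from this bend.

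\subsection{Binding energy and magnetic moment}

We write $E=-\mu_{\rm open}B+E_{\rm mol}$, where $\mu_{\rm open}$ is the moment of the atom pair. The binding energy is $E_b=-E_{\rm mol}=\hbar^2\kappa^2/(2m_r)$, with the reduced mass $m_r$. A bound state occurs where $1/\kappa$ equals the energy-dependent scattering length,
\begin{equation}\label{Eq:Bound}
\frac1\kappa=a_{\rm bg}+\frac{a_0A\,\delta\mu}{E_{\rm mol}-\delta\mu\,\delta B}.
\end{equation}
Here $A$ is the resonance strength, $\delta\mu>0$ the differential magnetic moment, $\delta B$ the detuning from the pole, and $a_0$ the Bohr radius. With the range parameter $R^*=\hbar^2/(2m_ra_0A\,\delta\mu)$ we define
\begin{equation}
u=\kappa a_{\rm bg},\qquad r=\frac{R^*}{a_{\rm bg}},\qquad E_{\rm bg}=\frac{\hbar^2}{2m_ra_{\rm bg}^2}.
\end{equation}
Equation~(\ref{Eq:Bound}) then has the parametric solution
\begin{subequations}\label{Eq:Param}
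\begin{align}
E_{\rm mol}&=-E_{\rm bg}\,u^2,\\
\delta\mu\,\delta B&=-E_{\rm bg}\Big[u^2+\frac{u}{r(1-u)}\Big].
\end{align}
\end{subequations}
The branch that emerges from threshold is $0<u<1$, and it covers all $\delta B<0$. A second branch with $u>1$ lies below it.

The closed-channel fraction $Z=E_{\rm mol}'/\delta\mu$ is the ratio of the $u$ derivatives of the two right-hand sides. This gives
\begin{equation}\label{Eq:Z}
\frac{Z}{1-Z}=2ru(1-u)^2,\qquad \mu=\mu_{\rm open}-Z\,\delta\mu .
\end{equation}

\subsection{Sign of the curvature}

From Eqs.~(\ref{Eq:Param}) and (\ref{Eq:Z}) we have
\begin{equation}
\frac{du}{dB}=-\frac{Z\,\delta\mu}{2uE_{\rm bg}},\qquad
\frac{dZ}{du}=Z(1-Z)\frac{1-3u}{u(1-u)} .
\end{equation}
Inserting these into $E''=\delta\mu\,Z'$, we find
\begin{equation}\label{Eq:Curv}
E''=\frac{\delta\mu^2Z^2(1-Z)}{2E_b}\;\frac{3\kappa a_{\rm bg}-1}{1-\kappa a_{\rm bg}} .
\end{equation}
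For $a_{\rm bg}\to0$ the last factor is $-1$, and $\sqrt{-E''/m}\,b$ is the antitrapping frequency of Ref.~\cite{Soave}. \emph{For $\kappa a_{\rm bg}>1/3$ the sign is reversed, and the same force becomes confining.}

Near 7.3\,G, where $a_{\rm bg}=23(5)\,a_0$ \cite{Ye}, the product $\kappa a_{\rm bg}$ stays below about $0.15$ for detunings up to 500\,mG. The curvature is negative there, as observed, and Eq.~(\ref{Eq:Floor}) applies to the experiments of Refs.~\cite{Soave,Canali}.

For a weak resonance on a large background, the reversed curvature easily exceeds the threshold $\mu/(2B)$. Let $r\ge4$. The function $2ru(1-u)^2$ falls from $r/4$ to zero between $u=1/2$ and $u=1$, so this interval contains a point with $Z=1/2$. At this point $1/(1-u)=\sqrt{2ru}\ge\sqrt r$ and $(3u-1)/u^2\ge2$. Equation~(\ref{Eq:Curv}) then yields
\begin{equation}\label{Eq:Lower}
E''\ge\frac{\delta\mu^2\sqrt r}{8E_{\rm bg}}\ge\frac{\delta\mu^2}{4E_{\rm bg}} .
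\end{equation}
Every resonance with $\delta\mu<2\mu_{\rm open}$ and
\begin{equation}\label{Eq:Sufficient}
R^*\ge4a_{\rm bg},\qquad \delta\mu^2B>2\mu_{\rm open}E_{\rm bg}
\end{equation}
thus provides a static trap for high-field-seeking molecules. In App.~\ref{App:Background} we extend this result to a field-dependent background.

\subsection{Other avoided crossings}

The effect is not restricted to this model. At the center of an isolated crossing of two levels with coupling $V$, moment difference $\Delta\mu$, and mean moment $\mu$, the upper branch has $E''=\Delta\mu^2/(4V)$. A trap exists there if $V<\Delta\mu^2B/(2\mu)$.

The criterion can also be tested without any model. If two measurements on one high-field-seeking branch give $\mu(B_1)\sqrt{B_1}>\mu(B_2)\sqrt{B_2}$ for $B_1<B_2$, then Eq.~(\ref{Eq:Criterion}) holds somewhere in between. Existing data on Cs$_2$ pass this test. The moment of these molecules rises from about $0.9\mu_B$ to about $1.5\mu_B$, with $\mu_B$ the Bohr magneton, when the field is lowered through a narrow crossing near 13.5\,G \cite{Chin05,Mark}.

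\section{A light-free trap for D\lowercase{y}K molecules}\label{Sec:DyK}

\subsection{Resonance scenario}

The Dy-K mixture has a broad resonance at 217\,G with a strength of $1450(230)\,$G \cite{Ravensbergen}, on top of an off-resonant scattering length of about $60\,a_0$. About 2\,G below its pole the scattering length is $800\,a_0$. This value acts as $a_{\rm bg}$ for any weak resonance located there. With $\hbar^2/(2m_ra_0^2)=4.028\times10^4\,\mu_B\,$G, it corresponds to $E_{\rm bg}=0.0629\,\mu_B\,{\rm G}=k_B\times4.23\,\mu$K. As in Ref.~\cite{Soave}, we use $\mu_{\rm open}=11\mu_B$.

Weak interspecies resonances, a few mG wide, have been seen in the region around the broad one \cite{Ravensbergen}. At lower fields the density of Dy-K resonances is roughly one per 1.5\,G \cite{Ye}. We are not aware of a measurement of the magnetic moments of these weak resonances, and \emph{we assume that one of them lies a few gauss below the 217-G pole}.

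Its parameters matter little. As shown in App.~\ref{App:Background}, at $a_{\rm bg}=800\,a_0$ any resonance with $0.5\le\delta\mu/\mu_B\le20$ and $A\,\delta\mu\le4.7\,\mu_B\,$G exceeds the trapping threshold by more than a factor of 20. As a representative case we take $\delta\mu=3\mu_B$ and $A=0.3\,$G, which would be a width of 5\,mG on a background of $60\,a_0$. This gives $r=55.9$. Table~\ref{Tab:Branch} lists the properties of the molecule.

\begin{table}[b]
\caption{\label{Tab:Branch}Properties of the DyK molecule from Eqs.~(\ref{Eq:Phi}), (\ref{Eq:Param}), and (\ref{Eq:Z}), for the assumed parameters $a_{\rm bg}=800\,a_0$, $A=0.3\,$G, and $\delta\mu=3\mu_B$.}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & $B_-$ & $B_c$ & $B_+$\\
\colrule
$u$ & 0.975 & 0.900 & 0.500\\
$\delta B$ (mG) & $-34.6$ & $-20.4$ & $-5.6$\\
$E_b/h$ (kHz) & 83.7 & 71.3 & 22.0\\
$Z$ & 0.064 & 0.502 & 0.933\\
$\mu/\mu_B$ & 10.81 & 9.49 & 8.20\\
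$\Phi/k_B$ (nK) & 841 & 0 & 876\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Trap frequencies and depth}

We place the trap center at $u=0.9$, with $B_c\approx215\,$G. The levitation gradient is $b=3.72\,$G/cm. Equation~(\ref{Eq:Curv}) gives $E''=188\,\mu_B/$G, far above the threshold of $0.022\,\mu_B/$G, and $\Omega=2\pi\times43\,$Hz. Choosing $C=30\,$G/cm$^2$, we obtain
\begin{equation}
\omega_\rho=2\pi\times10\,{\rm Hz},\qquad\omega_z=2\pi\times40\,{\rm Hz}.
\end{equation}
This curvature is produced, for example, by two coaxial loops of radius 2\,cm, placed 4\,cm apart and carrying 240 ampere-turns each.

For the depth we use the window of Table~\ref{Tab:Branch}, in which $u>1/3$ and $E$ is convex. We take $\rho_0=135\,\mu$m and $z_0=45\,\mu$m, for which $\epsilon=1.2\times10^{-3}$. On the top face $B-B_c>15.6\,$mG, and on the bottom face $B-B_c<-16.4\,$mG, so both lie outside the window. The radial term in Eq.~(\ref{Eq:Depth}) is $k_B\times871\,$nK, and the subtracted term is $k_B\times194\,$nK. Therefore
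\begin{equation}
D\ge k_B\times0.64\,\mu{\rm K}.
\end{equation}
This is about three times the depth of the ODT used for purification in Ref.~\cite{Soave}, and more than ten times the temperature of that sample.

Weaker traps are available for molecules that are dominated by the open channel. At $u=0.98$, for example, $Z=4\%$ and $\Omega=2\pi\times9.5\,$Hz.

\subsection{Loading, purification, and field drifts}

The trapped branch is the one that emerges from threshold. It is thus populated by an ordinary downward sweep across the weak resonance, after which the ODT can be switched off.

No separate Stern-Gerlach stage is needed. According to Sec.~\ref{Sub:Floor}, the remaining ground-state atoms cannot be trapped. At the trap center Dy is accelerated upward with $0.3g$, and K downward with $0.5g$.

The trap also compensates slow field drifts. If a uniform offset $\Delta B$ is added, the linearized force balance $E''b\,(\Delta B+bz)=\mu_cCz$ moves the trap center. The field strength at the new center changes by only
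\begin{equation}
\Delta B+bz=-\frac{\mu_cC}{m\omega_z^2}\,\Delta B ,
\end{equation}
which is $-0.12\,\Delta B$ in our example. The same coupling makes the sample sensitive to field noise at frequencies near $\omega_z$, where 1\,mG displaces the trap by about $3\,\mu$m.

\section{Lifetime}\label{Sec:Lifetime}

In an ODT of intensity $I$, the molecules decay at the rate $\Gamma_{\rm cc}ZI$ \cite{Soave,Canali}. Writing $U_L=\xi I$, Eq.~(\ref{Eq:Floor}) shows that the rate at the center of any static, attractive trap for the 7.3-G molecules obeys
\begin{equation}\label{Eq:LossFloor}
\gamma_{\rm light}\ge\Gamma_{\rm cc}ZD/\xi .
\end{equation}
For 1064, 1547, and 2002\,nm, Ref.~\cite{Canali} reports $\Gamma_{\rm cc}=41$, $8.4$, and $0.11\,{\rm s^{-1}cm^2/kW}$, with $\xi/k_B=1.81$, $1.25$, and $1.15\,\mu{\rm K\,cm^2/kW}$. For $Z=1/2$ and $D=k_B\times0.64\,\mu$K, the corresponding minimum rates are $7$, $2$, and $0.03\,{\rm s}^{-1}$. In the trap of Sec.~\ref{Sec:DyK} the same depth is reached with $\gamma_{\rm light}=0$, independently of the optical spectrum of the molecule. Antitrapping losses are absent as well.

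It remains to check that Eq.~(\ref{Eq:U}) does not miss other one-body processes. The molecule lies below the lowest atomic threshold and cannot dissociate spontaneously. For the processes induced by the field gradient we give semiclassical estimates, which are not rigorous bounds.

First, a moving molecule can jump to the lower branch. Near $u=1$, Eq.~(\ref{Eq:Bound}) becomes
\begin{equation}
(E_{\rm mol}-\delta\mu\,\delta B)(E_{\rm mol}+E_{\rm bg})=2E_{\rm bg}^2/r .
\end{equation}
This is a two-level crossing with $V=E_{\rm bg}\sqrt{2/r}=h\times17\,$kHz. The Landau-Zener probability per passage is $\exp[-2\pi V^2/(\hbar\,\delta\mu\,b\,v)]$. Even for the velocity $v=\sqrt{2(V+D)/m}\approx11\,$mm/s, which belongs to a molecule at the edge of the trap, the exponent is about 600. Quantum corrections for low vibrational levels \cite{Burrows} are not expected to matter at $V/(\hbar\omega_z)\approx400$.

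Second, the gradient pulls the two atoms apart with the force $f=m_rb\,|\mu_{\rm Dy}/m_{\rm Dy}-\mu_{\rm K}/m_{\rm K}|=4.1\times10^{-25}\,$N. The tunneling probability is of order $\exp[-4\kappa E_b/(3f)]$. This exponent exceeds 500 throughout the window of Table~\ref{Tab:Branch}.

Third, the field direction seen by the molecule turns at a rate of at most about $vb/B_c\approx0.02\,{\rm s}^{-1}$. Spin flips are therefore negligible unless another molecular level happens to be degenerate with the trapped one. We thus expect the one-body lifetime to be set by the background gas and by technical noise.

Inelastic collisions are a separate matter. They are not removed by our trap, and they may include relaxation to the lower branch, whose rate we have not calculated. A rate coefficient like the closed-channel value of $2.3\times10^{-10}\,{\rm cm^3/s}$ measured near 7.3\,G \cite{Canali} would give losses of about $20\,{\rm s}^{-1}$ at a density of $10^{11}\,{\rm cm}^{-3}$. The density can be lowered by reducing $C$, at no cost in trap depth, but we make no claim of a longer lifetime for dense samples.

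\section{Conclusions and outlook}\label{Sec:Outro}

We have shown that a high-field seeker can be held in a static harmonic trap without light exactly where $\mu\sqrt B$ has a negative slope. Where this quantity does not decrease, an attractive ODT must provide at least the full depth. The light-induced losses of the 7.3-G DyK molecules can therefore be reduced by the choice of wavelength, but not by shaping a static magnetic field.

On a branch with $\kappa a_{\rm bg}>1/3$, the force that expelled the molecules in Ref.~\cite{Soave} changes sign. For a weak resonance it provides a conservative, self-purifying trap whose frequencies and depth are comparable to those of the ODTs used so far. Both one-body limitations of that experiment then disappear.

The criterion and the depth bounds are exact within the adiabatic description, and the sign reversal is exact within the two-channel model. The numbers for DyK rest on an assumed weak resonance below 217\,G. The next experimental step is to locate such a resonance and to apply the magnetic moment spectroscopy of Ref.~\cite{Soave}, which measures the quantity in Eq.~(\ref{Eq:Criterion}) directly. The same test can be made for other magnetic dimers with strong light-induced losses, such as LiCr \cite{Finelli}. Whether the trap also permits evaporative cooling depends on the collisional properties of the upper branch, which remain to be studied.

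\appendix
\section{Field-dependent background}\label{App:Background}

Near a broad resonance, $a_{\rm bg}$ in Eq.~(\ref{Eq:Bound}) depends on $B$, with $a_{\rm bg}'>0$ and $a_{\rm bg}''>0$. We treat the broad resonance as universal and neglect its own closed-channel fraction. Let $\Delta=E_{\rm mol}-\delta\mu\,\delta B$ and $s=E_{\rm mol}'$. The closed-channel fraction of the weak resonance is given by
\begin{equation}
\frac{Z}{1-Z}=\frac{2\kappa E_b\,a_0A\,\delta\mu}{\Delta^2}=\frac{2E_b(1-u)}{\Delta},
\end{equation}
which equals $2ru(1-u)^2$ with the local value of $a_{\rm bg}$. The first and second derivatives of $1/\kappa$ with respect to $E_{\rm mol}$ are $1/(2\kappa E_b)$ and $3/(4\kappa E_b^2)$. Differentiating Eq.~(\ref{Eq:Bound}) once and twice along the branch, we obtain
\begin{align}
s&=Z\,\delta\mu+2(1-Z)\kappa E_b\,a_{\rm bg}',\\
E''&=\frac{2Z(\delta\mu-s)^2}{\Delta}+(1-Z)\Big(2\kappa E_b\,a_{\rm bg}''-\frac{3s^2}{2E_b}\Big).\label{Eq:General}
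\end{align}
For a constant background this reduces to Eq.~(\ref{Eq:Curv}).

If $r\ge32/3$, the branch passes through $Z=1/2$ at some $u\ge3/4$. At this point $\Delta\le E_b/2$ and $s=\delta\mu/2+\sigma$, where $0<\sigma\le E_{\rm bg}\,a_{\rm bg}'/a_{\rm bg}$. If also $\sigma\le\delta\mu/16$, we drop the positive term with $a_{\rm bg}''$ and find
\begin{equation}
E''\ge\frac{\delta\mu^2}{E_b}\Big[2\Big(\frac7{16}\Big)^2-\frac34\Big(\frac9{16}\Big)^2\Big]>\frac{\delta\mu^2}{7E_{\rm bg}} .
\end{equation}

At $a_{\rm bg}=800\,a_0$ the 217-G resonance gives $a_{\rm bg}'=380\,a_0/$G and $\sigma\le0.03\mu_B$. Both conditions are then met for $\delta\mu\ge0.5\mu_B$ and $A\,\delta\mu\le4.7\,\mu_B\,$G, and $\mu$ is positive for $\delta\mu\le20\mu_B$. The curvature is at least $0.56\,\mu_B/$G, to be compared with $\mu/(2B)<0.026\,\mu_B/$G. For the example of Sec.~\ref{Sec:DyK}, Eq.~(\ref{Eq:General}) gives $E''=181\,\mu_B/$G, which is 4\% below the value for a constant background.

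\end{document}
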